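\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bV}{\mathbb V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\coker}{coker}

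\begin{document}
\title{Numerical primary decomposition in fixed dimension\\ in almost polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm that passes from witness sets of the isolated components of a polynomial ideal of fixed dimension to witness sets of all its embedded components. Its cost is a polynomial in the number of variables and the size of the equations, times $a^{O(\log\log a)}$, where $a$ is the arithmetic degree of the positive-dimensional part of the scheme. The order of this exponent is optimal. The main tool is a sharp bound on the size of a Macaulay dual basis in terms of the multiplicity.
\end{abstract}

\section{Introduction}

Numerical algebraic geometry represents an irreducible variety by a \emph{witness set}: a generic affine space of complementary dimension, together with the points where it meets the variety. For an ideal $I\subset R=\bC[x_1,\dots,x_n]$, numerical irreducible decomposition \cite{SVW} supplies a witness set for each isolated component. \emph{Numerical primary decomposition} \cite{Leykin} asks for one on every component $\bV(P)$, $P\in\Ass(R/I)$, including the embedded ones.

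Leykin \cite{Leykin} obtains candidates for embedded components by deflations of increasing order. Krone and Leykin \cite{KL} gave a test that separates the true components from the false ones. Two difficulties remained. The bound telling the deflations when to stop is doubly exponential in $n$ \cite[\S3]{KL}, and the test comes with no estimate of its cost. We address both.

\begin{problem}[Main Problem]\label{prob:main} Given
\begin{enumerate}
\item generators $F=(f_1,\dots,f_m)$ of $I$, of degree at most $d$, as a division-free straight-line program of length $L$, and
\item witness sets of the isolated components of $I$,
\end{enumerate}
find all embedded components, at a cost governed by the actual size of the scheme.
\end{problem}

Without an input such as (2) the problem contains the NP-hard question of whether $\bV(I)$ is empty. The standard measure of the size of a scheme is its \emph{arithmetic degree} \cite{BM,STV},
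\[
\adeg I=\sum_{P\in\Ass(R/I)}\mult_I(P)\,\deg\bV(P),
\]
where $\mult_I(P)$ is the length of the largest submodule of $(R/I)_P$ of finite length.

We work in the exact model that \cite{KL} offers as an idealization of its algorithms. An \emph{operation} is an arithmetic operation in $\bC$, a zero test, the choice of a generic complex number, or the computation of the roots of a univariate polynomial. Generic choices must avoid proper Zariski closed sets, so random choices succeed with probability one. Throughout, the input has $n,d\ge2$, and $\log\log a$ means $\log_2\log_2\max(a,16)$.

\begin{theorem}\label{thm:main}
Fix $r$ and suppose $\dim\bV(I)\le r$. From the input of Problem~\ref{prob:main}, each of the following can be done in
\[
(nLd)^{O(1)}\,a^{O(\log\log a)}
\]
operations, with implied constants depending only on $r$.
\begin{enumerate}
\item[(i)] Compute a witness set for every embedded component. Here $a$ is the contribution to $\adeg I$ of the components of positive dimension.
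\item[(ii)] Decide whether a given point $y$ is an embedded component. Here input (2) consists of the isolated components through $y$, and $a$ is the contribution of the positive-dimensional components through $y$.
\item[(iii)] Compute an irredundant primary decomposition of $I$. Here $a=\adeg I$.
\end{enumerate}
The algorithm is given neither $a$ nor a bound for it.
\end{theorem}

Part (ii) is the embedded component test of \cite{KL}. In (i) and (ii) the embedded points do not enter the bound, however large their multiplicities are. One might expect the factor $\log\log a$ to be an artifact of the proof. In fact the output of (i) can be that long.

\begin{theorem}\label{thm:lower}
Let $\nu\ge3$ and $N=2^\nu$. There is an ideal in $N+1$ variables, generated by $O(N^3)$ monomials and binomials of degree at most $N+1$, whose only positive-dimensional component is a line of multiplicity at most $N^2$, and which has at least $N^{\ln\nu-1}$ embedded points.
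\end{theorem}

Theorem~\ref{thm:main} rests on a fact about dual spaces that holds in every dimension (Theorem~\ref{thm:solver}). A dual space of dimension $\mu$ is the kernel of a Macaulay matrix that may be exponentially large. We show that it nevertheless has a basis with coefficients of size $\mu^{O(\log\log\mu)}$ times a polynomial in the input, and that this is sharp. Size may mean degree, which bounds Noetherian operators (Corollary~\ref{cor:noeth}). It may also mean bit length, which bounds the threshold for numerical rank decisions (Corollary~\ref{cor:svd}).

\medskip

Costs polynomial in $n$ and in intrinsic degrees were known for varieties and for zero-dimensional schemes. Lecerf \cite{Lecerf} computes the equidimensional parts of $\bV(I)$ in time polynomial in $n,L,d$ and the degrees, with multiplicity, of the intermediate systems $f_1,\dots,f_i$. Mourrain \cite{Mourrain} computes the dual space of an isolated point, and Durvye \cite{Durvye} treats zero-dimensional primary decomposition in this way. For general ideals of fixed dimension, the Gr\"obner basis bounds of \cite{MR} remain exponential in $n$. Hoa \cite{Hoa} bounds regularity by the arithmetic degree for reduced schemes. Noetherian operators are computed numerically for isolated components in \cite{CHKL} and symbolically for all components in \cite{CS}; in both, the associated primes are taken as known.

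\medskip

In \S\ref{sec:prelim} we collect what is needed to compute with ideals that have a small Hilbert function. Its methods are classical, mostly from \cite{BM,BS,ES}. The bound on dual spaces is proved in \S\ref{sec:dual}. The algorithm, its analysis, and the example behind Theorem~\ref{thm:lower} are in \S\ref{sec:alg}. Numerical thresholds and limitations are discussed in \S\ref{sec:num}.

\section{Preliminaries}\label{sec:prelim}

The integer $r$ is fixed. We write $\poly(B)$ for $B^c$, where $c$ is computable from $r$ and may change from one occurrence to the next.

\subsection{Multiplicities and localization}

Call a set $\Omega$ of primes of $R$ \emph{downward closed} if $Q\subset P\in\Omega$ implies $Q\in\Omega$. For such a set put
\[
J_\Omega=\bigcap_{P\in\Omega}(JR_P\cap R).
\]
This is the intersection of those primary components of $J$ whose primes lie in $\Omega$. It has the same localization as $J$ at every $P\in\Omega$.

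Multiplicities $\mult_Y(P)$ of a finitely generated module $Y$ are defined as for $R/I$.

\begin{lemma}\label{lem:nilp}
If an ideal $\fb$ lies in every associated prime of $Y$, then $\fb^eY=0$ for $e=\sum_P\mult_Y(P)$.
\end{lemma}
\begin{proof}
Passing from $Y\ne0$ to the submodule $\fb Y$ increases no multiplicity. By Nakayama's lemma it lowers the multiplicity at each minimal prime of $Y$. Now use induction.
\end{proof}

\subsection{Generic linear sections}

The following is a graded case of the theorem of Eakin and Sathaye \cite{ES}.

\begin{lemma}\label{lem:ES}
Let $A$ be a standard graded algebra over a field of characteristic zero, and let $k\ge1$. If $\dim A_k<\binom{k+i}{i}$, then $A_k\subset\ideal{\ell_1,\dots,\ell_i}$ for generic linear forms $\ell_1,\dots,\ell_i$.
\end{lemma}
\begin{proof}
The conclusion is an open condition, so we may take the field algebraically closed. By counting monomials, any $i+1$ linear forms satisfy a nonzero homogeneous relation of degree $k$. After a generic linear substitution among them, the relation is monic in the last one. So the constructible set of tuples with $\ell_{i+1}^k\in\ideal{\ell_1,\dots,\ell_i}$ is dense. For generic $\ell_1,\dots,\ell_i$ this ideal therefore contains $\ell^k$ for generic $\ell$, and such powers span $A_k$.
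\end{proof}

\subsection{Hilbert function and regularity}

Let $S=\bC[x_0,\dots,x_n]$, and for a homogeneous ideal $\fa$ let $H_\fa(t)=\dim(S/\fa)_t$. For an integer $B>n$, call $\fa$ \emph{$B$-bounded} if it is generated in degrees at most $B$ and
\begin{equation}\label{eq:hilb}
H_\fa(t)\le B(t+1)^r\quad\text{for all }t\ge0.
\end{equation}
An ideal $J\subset R$ is $B$-bounded if its homogenization $J^h$ is. We write $H_J(t)=H_{J^h}(t)=\dim R_{\le t}/J_{\le t}$.

\begin{lemma}\label{lem:reg} Let $B>n$ and $k=(r+1)!\,B$.
\begin{enumerate}
\item[(a)] If $\fa$ is generated in degrees at most $k$ and satisfies the inequality in \eqref{eq:hilb} for $t\le k$, then it is $\poly(B)$-bounded.
\item[(b)] If $\fa$ is $B$-bounded, then its number of minimal generators, its Castelnuovo--Mumford regularity, and its arithmetic degree (counting the irrelevant prime) are at most $\poly(B)$.
\end{enumerate}
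\end{lemma}
\begin{proof}
Choose generic linear forms and put $\fa_j=\fa+\ideal{\ell_1,\dots,\ell_j}$. Since $B(k+1)^r<\binom{k+r+1}{r+1}$, Lemma~\ref{lem:ES} shows in both cases that $\fa_{r+1}$ contains $S_k$. Thus $S/\fa$ is generated as a $\bC[\ell_1,\dots,\ell_{r+1}]$-module by its elements of degree less than $k$. This proves (a).

For (b), there are at most $(n+1)H_\fa(t-1)$ minimal generators of degree $t\ge1$. Each $\fa_j$ is $B$-bounded, and $\fa_{r+1}$ is $k$-regular. Suppose $\fa_{j+1}$ is $\rho$-regular with $\rho\ge B$. Put $\ell=\ell_{j+1}$ and let $Y$ be the largest submodule of $S/\fa_j$ of finite length. As $\ell$ is a nonzerodivisor modulo $Y$, the module $Y/\ell Y$ embeds in the finite length part of $S/\fa_{j+1}$, which vanishes in degrees $\ge\rho$. Hence $\ell:Y_t\to Y_{t+1}$ is onto for all $t\ge\rho$. It is therefore injective for some $t$ with $\rho\le t\le\rho+B(\rho+1)^r$.

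For this $t$, the ideal $\fa_j$ is generated in degrees at most $t$, it agrees with $\fa_j:\ell$ in degree $t$, and $\fa_j+\ideal\ell$ is $t$-regular. By \cite[Theorem~1.10]{BS} these three conditions imply that $\fa_j$ is $t$-regular. After $r+1$ steps, all the $\fa_j$ have regularity at most $\poly(B)$.

For a graded module $A$, let $A'$ be its largest submodule of Krull dimension at most $j$, and let $a_j(A)$ be the degree of $A'$ in dimension $j$. The arithmetic degree is $\sum_ja_j(A)$. For $j\ge1$ and generic $\ell$, the module $A'/\ell A'$ embeds in $A/\ell A$, so $a_j(A)\le a_{j-1}(A/\ell A)$. It follows that $a_j(S/\fa)\le a_0(S/\fa_j)$. The last number is at most the sum of $H_{\fa_j}(t)$ over the degrees below the regularity of $\fa_j$.
\end{proof}

\subsection{Sums, products and quotient ideals}

The \emph{table} of $A=S/\fa$ up to degree $D$ consists of monomial bases of $A_0,\dots,A_D$ and the matrices of multiplication by the variables. It is the transpose of a description of the truncated dual space. The relations that rewrite a variable times a basis monomial generate $\fa$ in degrees at most $D$.

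Conversely, the table can be built from homogeneous generators given by a program of length $L$. To pass from degree $t$ to $t+1$, take the cokernel of the Koszul map $\bigwedge^2S_1\otimes A_{t-1}\to S_1\otimes A_t$. Run the program in the resulting truncated algebra and divide out the generators of degree $t+1$. The cost is polynomial in $n$, $L$, $D$ and $\max_{t\le D}H_\fa(t)$. Homogenizing a program in degree $d$ multiplies its length by $O(d^2)$.

\begin{lemma}\label{lem:ops}
Let $J,J_1\subset R$ be $B$-bounded, and let $g,g_1,\dots,g_m$ have degree at most $B$. Then
\[
JJ_1,\qquad J+\ideal{g_1,\dots,g_m},\qquad J:g,\qquad J:g^\infty
\]
are $\poly(B)$-bounded, and $J:g^\infty=J:g^e$ for $e=\poly(B)$. If the polynomials are given by a program of length $L$, these ideals can be computed in $\poly(BL)$ operations.
\end{lemma}
\begin{proof}
First take homogeneous ideals $\fa,\fb$ and forms in $S$. The bound for the sum is clear. If $\fb$ has $p$ generators, then $\fb/\fa\fb$ is a quotient of $p$ shifted copies of $S/\fa$, which gives the bound for the product. For the colon use
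\[
0\to (S/(\fa:g))(-\deg g)\xrightarrow{\ g\ } S/\fa\to S/(\fa+\ideal g)\to0.
\]
It bounds the Hilbert function of $\fa:g$, and with Lemma~\ref{lem:reg}(b) it bounds the regularity and hence the generator degrees. Lemmas~\ref{lem:nilp} and \ref{lem:reg}(b), applied to $(\fa:g^\infty)/\fa$, give the exponent $e$.

Tables for the sum and product are built from generators. The table for a colon is read from the image of $g$ in $S/\fa$. For ideals of $R$, homogenize, perform the operation, and saturate by $x_0$.
\end{proof}

We use two standard facts about a prime $P\subset R$ of dimension $s$ and degree $\delta$. First, by \cite{Chardin},
\begin{equation}\label{eq:chardin}
H_P(t)\le\delta\binom{t+s}{s}\le\delta(t+1)^s.
\end{equation}
Second, the elements of $P$ of degree at most $\delta$ have zero set $\bV(P)$ and generate $PR_P$. The equations of the generic projections of $\bV(P)$ to hypersurfaces already do so.

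\begin{lemma}\label{lem:loc} Let $\Omega$ be downward closed and $B>n$.
\begin{enumerate}
\item[(a)] If $J$ is $B$-bounded, then $J_\Omega=J:g^\infty$ for some $g$ of degree at most $\poly(B)$. In particular $J_\Omega$ is $\poly(B)$-bounded.
\item[(b)] If $J$ is generated in degrees at most $B$ and $H_{J_\Omega}(t)\le B(t+1)^r$ for all $t$, then $J_\Omega$ is $\poly(B)$-bounded.
\item[(c)] A radical ideal of dimension at most $r$ and arithmetic degree at most $B$ is $\poly(B)$-bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each $Q\in\Ass(R/J)\setminus\Omega$ choose a generic element of $Q$ of degree at most $\deg\bV(Q)$. Since $Q$ is contained in no prime of $\Omega$, this element avoids the finitely many primes of $\Ass(R/J)\cap\Omega$. Let $g$ be the product of these elements. Its degree is at most $\adeg J$.

(b) Let $J_1$ be generated by the elements of $J_\Omega$ of degree at most $(r+1)!\,B$. It is $\poly(B)$-bounded, by Lemma~\ref{lem:reg}(a) followed by saturation by $x_0$. From $J\subset J_1\subset J_\Omega$ we get $J_\Omega=(J_1)_\Omega$, so (a) applies.

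(c) Let $P_1,\dots,P_q$ be the minimal primes. Let $J$ be the product of the ideals generated by the elements of $P_i$ of degree at most $\deg\bV(P_i)$. If $\Omega$ consists of the primes contained in some $P_i$, then $J_\Omega=\bigcap P_i$. Apply (b) and \eqref{eq:chardin}.
\end{proof}

\section{The size of a dual space}\label{sec:dual}

Cramer's rule applied to a Macaulay matrix gives a bound proportional to its rank, which can be exponential in the multiplicity. Solving one order at a time, as in \cite{Mourrain}, loses a factor at each of up to $\mu$ orders. We instead add the variables in $O(\log\log\mu)$ blocks and lose only a polynomial factor for each block. The constants in this section are absolute.

\subsection{Solvers}

Let $D$ be a domain of characteristic zero with fraction field $K$, generated by a fixed tuple $\xi$ over $\bC$ (the \emph{geometric case}) or over $\bZ$ (the \emph{arithmetic case}). Write a nonzero element of $D$ as $Q(\xi)$ with $Q$ a polynomial. Its \emph{size} is the least possible value of $\deg Q$ in the geometric case, and of $\max(\deg Q,\log_2\|Q\|_1)$ in the arithmetic case. Zero has size $0$. A matrix $G$ over $K$ has size at most $\sigma$ if, for some nonzero $g\in D$, both $g$ and the entries of $gG$ are elements of $D$ of size at most $\sigma$.

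A \emph{solver} for a matrix $M$ is a matrix $G$ with $MGM=M$. Then $1-MG$ is a projection whose kernel is the image of $M$, so its rank is $\dim\coker M$.

Let $v_1,\dots,v_m\in D[z_1,\dots,z_n]^p$, let $\fm=\ideal{z_1,\dots,z_n}$, and let $A=K[z]/\fm^{k+1}$. The \emph{Macaulay matrix of order $k$} is the matrix, in monomial bases, of the map $A^m\to A^p$ given by the $v_i$. Its left kernel is the dual space truncated at order $k$. Put $\lambda=0$ in the geometric case and $\lambda=\log_2(m+p)+n\mu^2$ in the arithmetic case, with $\mu$ as follows.

\begin{theorem}\label{thm:solver}
Suppose the coefficients of the $v_i$ have size at most $h$. Let $M$ be the Macaulay matrix of order $k$, and let $\mu\ge\max(16,\,k,\,\dim\coker M)$ be an integer. Then $M$ has a solver of size at most
\[
p\,(n+1)^2\,(h+\lambda)\,\mu^{O(\log\log\mu)}.
\]
\end{theorem}

In the arithmetic case, all matrices below have $2^{O(\lambda)}$ rows and columns. So in both cases the size of a sum or product of two matrices is at most the sum of their sizes plus $O(\lambda)$. A matrix of rank $\rho$ and size $\sigma$ has a solver of size $O(\rho(\sigma+\lambda))$: invert a maximal nonsingular submatrix by Cramer's rule and pad with zeros. The next lemma combines this with the geometric series familiar from homological perturbation.

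\begin{lemma}\label{lem:correct}
Suppose $MG=1-E+Z$, where $E$ has rank at most $\rho$, $\rho\ge1$, and $Z^e=0$. If $M,G,Z$ have size at most $\sigma$, then $M$ has a solver of size $O(\rho e(\sigma+\lambda))$.
\end{lemma}
\begin{proof}
Let $X=(1+Z)^{-1}=\sum_{i<e}(-Z)^i$, which has size $O(e(\sigma+\lambda))$. Then $MGX=1-EX$, so
\[
C=M-MGXM=EXM
\]
has rank at most $\rho$ and size $O(e(\sigma+\lambda))$. Let $H$ be the solver for $C$ given by Cramer's rule, and put
\[
G'=GX+(1-GXM)\,H\,(1-MGX).
\]
Then $MG'M=MGXM+CHC=M$.
\end{proof}

\subsection{Adding the variables in blocks}

\begin{proof}[Proof of Theorem~\ref{thm:solver}]
Truncate the $v_i$ at degree $k$ and adjoin all monomial vectors of degree $k+1$. The quotient $Y$ of $K[z]^p$ by these generators is $\coker M$. It has dimension at most $\mu$, so $\fm^\mu Y=0$.

\smallskip\noindent\emph{Step 1: the blocks.}
Let $\beta=\log_2\mu$, so that $\beta^2\le\mu$. Put $i_1=0$, $i_2=1$ and, for $j\ge2$,
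\[
i_{j+1}=\begin{cases}2i_j& \text{if } i_j<\beta^2,\\ i_j^2&\text{if }\beta^2\le i_j<\mu,\\ n&\text{if } i_j\ge\mu.\end{cases}
\]
Cap each term at $n$, and stop at the first term $i_{b+1}=n$. Then $b=O(\log\log\mu)$. Block $j$ consists of the $s_j=i_{j+1}-i_j$ variables $z_i$ with $i_j<i\le i_{j+1}$.

Let $\kappa_1=\mu-1$. For $j\ge2$ let $\kappa_j$ be the largest integer with $\binom{\kappa_j+i_j}{i_j}\le\mu$; then $\kappa_j<\mu$. The number of monomials of degree at most $\kappa_j+1$ in block $j$ is $w_j=\binom{\kappa_j+1+s_j}{s_j}$. We claim that
\begin{equation}\label{eq:w}
w_j\le\mu^6\ \text{ if }i_j<\mu,\qquad w_j\le n+1\ \text{ if }i_j\ge\mu.
\end{equation}
We have $w_1=\mu+1$. For $j\ge2$ we drop the index. If $i<\beta^2$, then $s\le i$ and $w\le(s+1)\binom{\kappa+s}{s}\le\mu^2$. If $i\ge\mu$, which can happen only for the last block, then $\kappa=0$ and $w\le n+1$. Finally let $\beta^2\le i<\mu$, so that $\kappa\ge1$. From $2^{\min(\kappa,i)}\le\binom{\kappa+i}{i}\le\mu$ we get $\kappa\le\beta\le\sqrt i$. Hence $\mu\ge(i/\kappa)^\kappa\ge i^{\kappa/2}$, and
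\[
w\le(s+1)^{\kappa+1}\le i^{2\kappa+2}\le\mu^6.
\]

\smallskip\noindent\emph{Step 2: coordinates.}
The module $Y$ is a sum of $p$ cyclic submodules, each isomorphic to a quotient ring of $K[z]$ of dimension at most $\mu$. Apply Lemma~\ref{lem:ES} to their associated graded rings, and then Nakayama's lemma. For generic linear forms we obtain
\begin{equation}\label{eq:red}
\fm^{\kappa_j+1}Y=\ideal{\ell_1,\dots,\ell_{i_j}}\,\fm^{\kappa_j}Y\qquad(1\le j\le b),
\end{equation}
where both sides are zero for $j=1$. A generic flag is spanned by forms $\ell_i=z_i+\sum_{i'>i}c_{ii'}z_{i'}$. Each condition in \eqref{eq:red} holds off the zero set of a nonzero minor of degree at most $\mu$ in the $c_{ii'}$. We may therefore take the $c_{ii'}$ to be integers between $0$ and $b\mu$. The corresponding change of coordinates and its inverse act on $A$ by matrices of size $O(\lambda)$. So we may assume from the start that $\ell_i=z_i$.

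\smallskip\noindent\emph{Step 3: one block.}
Let $W_j$ be the polynomial ring over $K$ in block $j$, modulo the monomials of degree $\mu+1$. Put $A_j=W_j\otimes\dots\otimes W_b$ and $A_{b+1}=K$. Set $z_1=\dots=z_{i_j}=0$ in all the generators, including the adjoined ones, and let $M_j$ be the matrix of the resulting map from a free $A_j$-module to $A_j^p$. Then
\[
\coker M_j=Y/\ideal{z_1,\dots,z_{i_j}}Y.
\]
The matrix $M_{b+1}$ has $p$ rows, so it has a solver of size $O(p(h+\lambda))$. Suppose $M_{j+1}$ has a solver $G$ of size at most $\sigma$, where $\sigma\ge h+\lambda$. We construct a solver for $M_j$ of size $O(\mu^4w_j^2\sigma)$.

Write $u$ for the variables of block $j$, and $\kappa=\kappa_j$. The matrix $E=1-M_{j+1}G$ has rank at most $\mu$. The difference $M_j-1\otimes M_{j+1}$ strictly raises the degree in $u$. Hence
\begin{equation}\label{eq:step}
M_j(1\otimes G)=1-1\otimes E+Z,
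\end{equation}
where $Z$ strictly raises the degree in $u$, and all these maps are $W_j$-linear. Reduce \eqref{eq:step} modulo $\ideal u^{\kappa+2}$. There $1\otimes E$ has rank at most $\mu w_j$, and $Z^{\mu+1}=0$. Lemma~\ref{lem:correct} gives a solver $\bar G$ of size $O(\mu^2w_j\sigma)$ for the reduction of $M_j$. We lift its values using the monomial bases.

By \eqref{eq:red}, a monomial vector $e'$ of degree exactly $\kappa+1$ in $u$ lies in the image of $M_j$. So $M_j\bar Ge'$ equals $e'$ plus terms of higher degree in $u$. Define $G_1$ on monomial vectors $e$ as follows.
\begin{itemize}
\item If $\deg_ue\le\kappa$, put $G_1e=(1\otimes G)e$.
\item Otherwise fix a factorization $e=u^\alpha e'$ with $\deg_ue'=\kappa+1$, and put $G_1e=u^\alpha\bar Ge'$.
\end{itemize}
Let $E_1$ agree with $1\otimes E$ on vectors of the first kind and vanish on the others. Then $E_1$ has rank at most $\mu w_j$, and
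\[
M_jG_1=1-E_1+Z_1,
\]
where $Z_1$ strictly raises the degree in $u$. Thus $Z_1^{\mu+1}=0$, and $G_1$ and $Z_1$ have size $O(\mu^2w_j\sigma)$. A second use of Lemma~\ref{lem:correct} gives the required solver for $M_j$. By \eqref{eq:w}, after $b$ steps we have a solver $G^*$ for $M_1$ of the size stated in the theorem.

\smallskip\noindent\emph{Step 4: return to $M$.}
Let $\pi:A_1^p\to A^p$ be the projection and $\iota$ its monomial section. Let $\pi'$ be the analogous projection between the sources, which discards the adjoined generators. Then $M\pi'=\pi M_1$. The kernel of $\pi$ lies in the image of $M_1$. So if $v$ is in the image of $M$, then $\iota v$ is in the image of $M_1$, and $M\pi'G^*\iota v=\pi\iota v=v$. Hence $\pi'G^*\iota$, a submatrix of $G^*$, is a solver for $M$.
\end{proof}

\subsection{Noetherian operators}

The passage from dual spaces to differential operators is standard; see \cite{CHKL,CS}. The content of the next statement is the degree bound.

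\begin{corollary}\label{cor:noeth}
Let $U\subset R^p$ be generated by vectors of degree at most $h$, and let $P$ be a prime such that $(R^p/U)_P$ has finite length $\mu\ge1$. There are linear differential operators $q_1,\dots,q_\mu:R^p\to R$, with polynomial coefficients of degree at most $pn^2h\,(2\mu)^{O(\log\log\mu)}$, such that for $v\in R^p$
\[
v\in U_P\iff q_1(v),\dots,q_\mu(v)\in P.
\]
\end{corollary}
\begin{proof}
Let $D=R/P$, with $\xi_i$ the class of $x_i$. Number the variables so that $\xi_1,\dots,\xi_s$ is a transcendence basis of $K$. Define $\tau:R_P\to K[[z_{s+1},\dots,z_n]]$ by $x_i\mapsto\xi_i$ for $i\le s$ and $x_i\mapsto\xi_i+z_i$ for $i>s$. This local map is the identity on residue fields. It is onto on cotangent spaces, because $K$ is separable algebraic over $\bC(\xi_1,\dots,\xi_s)$. Both rings are regular of dimension $n-s$, so $\tau$ identifies the target with the completion of $R_P$.

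Let $M$ be the Macaulay matrix of order $\mu$ of the images of the generators of $U$. Its entries have size at most $h$ and its cokernel has dimension $\mu$. Moreover $v\in U_P$ exactly when the truncation of $\tau(v)$ is in the image of $M$. Take $G$ from Theorem~\ref{thm:solver}, clear the denominator of $1-MG$, and select $\mu$ independent rows. The coefficients of $\tau(v)$ are the values at $\xi$ of normalized derivatives of $v$. Lifting the entries of the selected rows to $R$ therefore gives the operators.
\end{proof}

For $p=1$ and $U=I$ these are Noetherian operators for an isolated primary component of any dimension.

\section{Algorithms to find embedded components}\label{sec:alg}

The three parts of Theorem~\ref{thm:main} correspond to three downward closed sets $\Omega$:
\begin{enumerate}
\item[(i)] the primes of positive dimension;
\item[(ii)] the primes of positive dimension contained in the maximal ideal $\fm_y$ of $y$;
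\item[(iii)] all primes.
\end{enumerate}
In each case $a=\adeg I_\Omega$, and the input contains witness sets for $\fr=\sqrt{I_\Omega}$. If $a=0$ there is nothing to do. In the estimates we replace $a$ by $\max(a,2)$.

Our strategy is to start from the variety $\bV(\fr)$ and add one infinitesimal layer at a time, discarding the components outside $\Omega$ after each layer. This is a global form of the completion algorithm for dual spaces \cite{Mourrain}, and Nakayama's lemma provides the stopping criterion. The procedures that compute $\fr$ and $(J')_\Omega$ are given in \S\ref{sec:sub}.

\begin{algorithm}\label{alg:thicken} $(J,J')=\operatorname{Thicken}(F,\fr,\Omega)$
\begin{algorithmic}
\REQUIRE $I=\ideal F$; $\Omega$ as above; $\fr=\sqrt{I_\Omega}$.
\ENSURE $J=I_\Omega$ and $J'=I+\fr I_\Omega$.
\smallskip\hrule\smallskip
\STATE $J\gets R$
\REPEAT
\STATE $J_{\rm old}\gets J$
\STATE $J'\gets I+\fr J$
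\STATE $J\gets(J')_\Omega$
\UNTIL{$J=J_{\rm old}$}
\STATE {\bf return} $(J,J')$
\smallskip\hrule\smallskip
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of correctness and termination]
Localizing at the primes of $\Omega$ shows that $J=(I+\fr^e)_\Omega$ after $e$ rounds. By Lemma~\ref{lem:nilp} we have $\fr^a\subset I_\Omega$, so there are at most $a+1$ rounds.

At termination $J_P=I_P+\fr J_P$ for each $P\in\Omega$. If $P\supset\fr$, Nakayama's lemma gives $J_P=I_P$. Otherwise $I_P=R_P=J_P$. Since $J=J_\Omega$, it follows that $J=I_\Omega$.
\end{proof}

The last ideal $J'$ keeps one layer of each embedded point, which is enough to see it.

\begin{proposition}\label{prop:layer}
Let $(J,J')$ be the output of Algorithm~\ref{alg:thicken}. The ideals $I$ and $J'$ have the same associated primes in $\Omega$. Suppose $\Omega$ contains all primes strictly inside $\fm_y$, but not $\fm_y$. Then $y$ is an embedded point of $I$ if and only if $\fm_y\in\Ass(R/J')$.
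\end{proposition}
\begin{proof}
The first claim follows from $I\subset J'\subset I_\Omega$. For the second, localize at $\fm_y$. There $J/I$ and $J/J'$ are the largest submodules of finite length of $R/I$ and $R/J'$. If $y\notin\bV(\fr)$, then $J'=J$, and $y$ is not embedded because it lies on no positive-dimensional component. If $y\in\bV(\fr)$, Nakayama's lemma shows that $J/J'=(J/I)/\fr(J/I)$ vanishes exactly when $J/I$ does.
\end{proof}

\begin{example}
For $I=\ideal{x_i^2,\,tx_i:1\le i\le n}\subset\bC[t,x]$, the $t$-axis has multiplicity $1$ and the origin has multiplicity $2^n-1$. In case (i) the algorithm stops after two rounds with $J=\fr=\ideal{x_1,\dots,x_n}$ and $J'=\fr^2+t\fr$. The origin is detected by $J/J'$, which has length only $n$.
\end{example}

\subsection{The size of the scheme}

To estimate the cost we need to know that the ideals in Algorithm~\ref{alg:thicken} are bounded.

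\begin{theorem}\label{thm:size}
Let $I$ be generated in degrees at most $d$, and let $\Omega$ be downward closed. If $I_\Omega$ has dimension at most $r$ and arithmetic degree at most $a$, then it is $B$-bounded for some
\[
B\le(nd)^{O(1)}a^{O(\log\log a)}.
\]
The regularity of $(I_\Omega)^h$ satisfies a bound of the same form.
\end{theorem}
\begin{proof}
Let $\Omega_s$ be the set of primes in $\Omega$ of dimension at least $s$, and put $J_s=I_{\Omega_s}$. Thus $J_{r+1}=R$ and $J_0=I_\Omega$. Suppose that $J=J_{s+1}$ is $B$-bounded with $B\ge d$.

Dehomogenize a minimal presentation of $J^h$. By Lemma~\ref{lem:reg}(b) this gives generators $g_1,\dots,g_p$ of $J$ with $p\le\poly(B)$, whose syzygies are generated in degrees at most $\poly(B)$. Each $f\in J_{\le t}$ can be written as $\sum v_ig_i$ with $\deg v_i\le t$, and we may choose $v=v(f)$ linearly in $f\in J_{\le t}$. Writing the generators of $I$ in this way, we find that $J/I=R^p/U$ with $U$ generated in degrees at most $\poly(B)$.

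Let $P\in\Ass(R/I)\cap\Omega$ have dimension $s$. All primes strictly inside $P$ belong to $\Omega_{s+1}$, so $(J/I)_P$ has finite length $\mult_I(P)$. Corollary~\ref{cor:noeth} gives $\mult_I(P)$ operators $q_{P,i}$ with coefficients of degree at most
\[
\sigma=\poly(B)\,a^{O(\log\log a)}.
\]
An element of $J$ lies in $J_s$ exactly when it lies in $I_P$ for all these $P$. So $(J_s)_{\le t}$ is the kernel of the linear map
\[
J_{\le t}\longrightarrow\bigoplus_{P,i}R_{\le t+\sigma}/P_{\le t+\sigma},\qquad f\mapsto\bigl(q_{P,i}(v(f))\bigr).
\]
By \eqref{eq:chardin},
\[
H_{J_s}(t)\le H_J(t)+a(t+\sigma+1)^r\le\bigl(B+a(\sigma+1)^r\bigr)(t+1)^r.
\]
Lemma~\ref{lem:loc}(b), applied to $I$ and $\Omega_s$, shows that $J_s$ is $\poly(Ba^{\log\log a})$-bounded. Repeating this $r+1$ times proves the first claim. The second follows from Lemma~\ref{lem:reg}(b).
\end{proof}

\subsection{Components of a bounded ideal}\label{sec:sub}

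We first convert witness points into equations.

\begin{lemma}\label{lem:points}
Let $E$ be an ideal with generators of degree at most $d$, given by a program of length $L$. Let $V_1,\dots,V_q$ be isolated components of $E$, of dimension at most $r$ and multiplicity at most $\mu$. Suppose we know the dimension of each $V_i$, a generic point on each, and a bound $\delta$ for the sum of their degrees. Then the ideal of $\bigcup V_i$ can be computed in $\poly(nLd\delta\mu)$ operations, without knowing $\mu$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:loc}(c) it suffices to compute the table up to a degree $D=\poly(n\delta)$. Put $e=D\delta+1$. Consider one component $V$, of dimension $s$, with its point $y$. By genericity, $V$ is smooth at $y$, no other component passes through $y$, and the completed local ring $\mathcal O$ of $R/E$ at $y$ is Cohen--Macaulay.

Let $u_1,\dots,u_s$ be generic affine-linear functions vanishing at $y$. Then $\mathcal O$ is free over $\bC[[u]]$, of rank $\mu_V$ equal to the multiplicity of $V$, and $\mathcal O_{\rm red}=\bC[[u]]$. Each $x_i$ differs from its Taylor series on $V$ by a nilpotent. That series is therefore $\mu_V^{-1}$ times the trace of multiplication by $x_i$.

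To get the series modulo $\ideal u^e$ we need only $\mathcal O/\ideal u^e$, whose dimension is at most $\mu e^r$. Compute it by iterating $\fq\mapsto E+\ideal u^e+\fm_y\fq$, starting from $\fm_y$, until $\fq$ is unchanged. An ideal of colength $c$ is $(c+n)$-bounded, so Lemma~\ref{lem:ops} applies to each of the at most $\mu e^r$ steps.

By B\'ezout's theorem, a polynomial of degree at most $D$ that vanishes on $V$ to order $e$ at $y$ vanishes on all of $V$. So the required table is obtained by multiplying the series of the $x_i$ in the product of the rings $\bC[u]/\ideal u^e$, one for each component.
\end{proof}

Write $J_{>s}$ for the intersection of the primary components of $J$ of dimension greater than $s$. The next algorithm finds it by interpolation over generic slices, in the spirit of the truncation procedure of \cite[\S4.1.1]{KL}.

\begin{algorithm}\label{alg:comp} $\operatorname{Components}(J)$
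\begin{algorithmic}
\REQUIRE a $B$-bounded ideal $J$.
\ENSURE the associated primes of $J$ and their witness sets.
\smallskip\hrule\smallskip
\STATE $D\gets$ the bound of Lemma~\ref{lem:loc}(a) for the generator degrees of the $J_{>s}$
\FOR{$s=0,\dots,r$}
\STATE choose generic linear forms $u_0,\dots,u_s$
\STATE choose $H_J(D)$ generic points $c\in\bC^{s+1}$
\STATE $W\gets\bigcap_c\ker\bigl(R_{\le D}/J_{\le D}\to R/(J+\ideal{u-c})\bigr)$
\STATE $g\gets$ a representative of a generic element of $W$
\STATE $\Gamma\gets\bV(J:g)\cap\Lambda$, for a generic affine space $\Lambda$ of codimension $s$
\STATE compute the prime through each point of $\Gamma$ by Lemma~\ref{lem:points}, with $E=J:g$ and $\delta=|\Gamma|$
\STATE output the distinct primes, each with its points of $\Gamma$
\ENDFOR
\smallskip\hrule\smallskip
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of correctness and cost]
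A generic fiber of $u$ misses the support of $J_{>s}/J$, so $J_{>s}\subset J+\ideal{u-c}$. On the other hand, $R/J_{>s}$ is torsion-free over $\bC[u]$, and by generic freeness it becomes free after one polynomial in $u$ is inverted. A nonzero element of it thus stays nonzero in a generic fiber. Each new $c$ therefore shrinks the intersection until it equals $(J_{>s})_{\le D}/J_{\le D}$, and this is $W$.

The module $J_{>s}/J$ has dimension at most $s$, and the $s$-dimensional components of its support are the $s$-dimensional components of $J$. Since $W$ generates the module, a generic $g\in W$ is nonzero at each of their primes. So they are also the $s$-dimensional components of $\bV(J:g)$, which has dimension at most $s$. Hence $\Gamma$ is the union of their witness sets.

The points of $\Gamma$ are the joint eigenvalues of the multiplication matrices of a zero-dimensional $\poly(B)$-bounded ideal. By Lemmas~\ref{lem:reg}, \ref{lem:ops} and \ref{lem:points}, the total cost is $\poly(B)$.
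\end{proof}

\begin{proposition}\label{prop:pd}
Let $J$ be $B$-bounded. In $\poly(B)$ operations one can compute $J_\Omega$, for $\Omega$ as in (i)--(iii), and an irredundant primary decomposition of $J$.
\end{proposition}
\begin{proof}
Once the associated primes are known, the proof of Lemma~\ref{lem:loc}(a) constructs $g$ with $J_\Omega=J:g^\infty$. This works for any downward closed set in which we can test membership of these primes. In particular it gives each isolated primary component.

For the decomposition we use the splitting of \cite{GTZ}. Take $g$ such that $J:g^\infty=J:g^e$ is the top-dimensional part of $J$. Then $J=(J:g^e)\cap(J+\ideal{g^e})$. The first ideal is an intersection of isolated primary components. The second is $\poly(B)$-bounded and has smaller dimension. After at most $r+1$ rounds we have a primary decomposition with distinct primes.

Discard the components whose primes are not associated to $J$, and let $J_1$ be the intersection of the rest. An associated prime of $J_1/J$ would be both associated to $J$ and discarded. So $J_1=J$.
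\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\fr$ by Lemma~\ref{lem:points} and run Algorithm~\ref{alg:thicken}. After round $e\le a+1$, the ideal $J=(I+\fr^e)_\Omega$ contains $I_\Omega$, so Theorem~\ref{thm:size} bounds its Hilbert function. By Lemma~\ref{lem:loc}(c), the ideal $I+\fr^e$ is generated in degrees at most $\poly(nda)$. Lemma~\ref{lem:loc}(b) now gives a single number
\[
B^*=(nd)^{O(1)}a^{O(\log\log a)}
\]
such that every $J$ that occurs is $B^*$-bounded.

The algorithm does not know $B^*$, and it must not let the estimates of Lemma~\ref{lem:ops} compound over the rounds. So after each round it tests $B=n+1,n+2,\dots$ against the finite criterion of Lemma~\ref{lem:reg}(a), using the table of $J$. The first value that passes is at most $B^*$, and it certifies a bound $\poly(B^*)$ for use in the next round. By Lemma~\ref{lem:ops} and Proposition~\ref{prop:pd}, each round costs $\poly(B^*L)$.

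For (i) and (ii), apply Algorithm~\ref{alg:comp} to $J'$ and use Proposition~\ref{prop:layer}. In (i) the result consists of the embedded components and the isolated components of positive dimension, and we remove the latter. For (iii) we have $J=I$, and Proposition~\ref{prop:pd} applies.
\end{proof}

\begin{remark}
By \cite[\S4.2]{KL}, a suspect component of dimension $s$ can be tested on a generic slice of codimension $s$. When (ii) is applied to the slice, $r$ only has to bound the difference in dimension between $\bV(I)$ and the suspect. In (i) the exponent must grow with $r$: the ideal $\ideal{z^2,\,z(t_1^{d-1}-1),\dots,z(t_r^{d-1}-1)}$ has $a=1$ and $(d-1)^r$ embedded points.
\end{remark}

\subsection{A line with many embedded points}\label{sec:example}

Chains of binomials are the usual source of high degrees \cite{MM}. We place such a chain inside a Segre embedding and impose each link in its own degree. Each link removes one parameter before the Hilbert function has had time to grow.

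\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the variable $t$ and one variable $x_A$ for each $A\subset\{1,\dots,\nu\}$. Grade by the degree in the $x_A$. The first generators of $I$ are the Segre relations
\[
x_Ax_{A'}-x_{A\cup A'}x_{A\cap A'}.
\]
They rewrite every monomial as one indexed by a chain of subsets. So under $x_A\mapsto\prod_{j\in A}y_j$, the degree $k$ part of the quotient becomes the module $\mathcal P_k$ of polynomials in $y_1,\dots,y_\nu$ over $\bC[t]$ of degree at most $k$ in each $y_j$. We describe further generators by their images in the $\mathcal P_k$.

Let $k_j=2^{\lfloor\nu/j\rfloor}$. Then $N=k_1\ge\dots\ge k_\nu=2$ and $k_j^{\,j}\le N$. Put
\[
\rho_\nu=y_\nu-t,\qquad\rho_j=y_j-y_{j+1}^{k_j}\quad(j<\nu).
\]
The remaining generators are:
\begin{enumerate}
\item[(a)] $w\rho_j\in\mathcal P_{k_j}$, for each $j$ and each monomial $w$ in $y_1,\dots,y_j$ with $wy_j\in\mathcal P_{k_j}$;
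\item[(b)] $y_1-1\in\mathcal P_N$;
\item[(c)] $x_A^{N+1}$, for every $A$.
\end{enumerate}
For each $j$ there are at most $(k_j+1)^j\le N^2$ generators of type (a). The zero set of $I$ is the $t$-axis.

The equations $\rho_j=0$ have the unique solution $y_j=\varphi_j(t)$, where $\varphi_\nu=t$ and $\varphi_j=\varphi_{j+1}^{k_j}$. In particular $\varphi_1=t^T$ with $T=k_1\cdots k_{\nu-1}$, and
\[
\log_2T=\sum_{j<\nu}\lfloor\nu/j\rfloor\ge\nu(\ln\nu-1).
\]

\smallskip\noindent\emph{The multiplicity.}
Extend scalars to $\bC(t)$. Let $Z_{j,k}\subset\mathcal P_k$ be the kernel of the substitution $y_i\mapsto\varphi_i$ for all $i\ge j$, with $Z_{\nu+1,k}=0$. It is spanned by the elements $w(y_i-\varphi_i)$, where $i\ge j$ and $wy_i$ is a monomial of $\mathcal P_k$. Factoring out of $w$ the product of the variables that occur in it shows that $Z_{j,k}=\mathcal P_1Z_{j,k-1}$ for $k\ge2$.

We claim that the image of $I$ contains $Z_{j,k}$ whenever $k\ge k_j$. It suffices to treat $k=k_j$. By descending induction on $j$, the image contains $Z_{j+1,k_j}$. Modulo that space, $\mathcal P_{k_j}$ consists of polynomials in $y_1,\dots,y_j$, and the generators (a) become $w(y_j-\varphi_j)$. These span the kernel of $y_j\mapsto\varphi_j$, which proves the claim.

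Put $k_{\nu+1}=0$. For $k_{j+1}\le k<k_j$, the degree $k$ part of the quotient by $I$ has dimension at most $(k+1)^j\le k_j^{\,j}\le N$. For $k\ge N$ it vanishes, because (b) becomes the nonzero scalar $t^T-1$. So the multiplicity of the line is at most $N^2$.

\smallskip\noindent\emph{The embedded points.}
Let $Y$ be the degree $N$ part of $\bC[t,x]/I$. We have just shown that it is a finitely generated torsion $\bC[t]$-module. If $\zeta^T=1$, evaluation at $t=\zeta$, $y_j=\varphi_j(\zeta)$ annihilates all generators of degree at most $N$, and so defines a nonzero functional on $Y/(t-\zeta)Y$. Hence $t-\zeta$ is a zerodivisor on $Y$, and it lies in an associated prime of $I$. That prime also contains every $x_A$. Thus $(\zeta,0,\dots,0)$ is an embedded point for each of the $T\ge N^{\ln\nu-1}$ values of $\zeta$.
\end{proof}

\begin{remark}\label{rem:sharp}
The same family shows that the exponent in Corollary~\ref{cor:noeth} is sharp. Omit the generator (b). The primary component along the line then has multiplicity at most $N^2+1$. It contains $x_\emptyset^{N-1}(x_{\{1\}}-t^Tx_\emptyset)$ but not $x_\emptyset^N$. So any set of Noetherian operators in the derivatives $\partial/\partial x_A$ has a coefficient of degree at least $T$.
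\end{remark}

\section{Numerical ingredients and conclusion}\label{sec:num}

Once the isolated components are known, the algorithms need only arithmetic, kernels and eigenvalues of matrices. In floating point, computing a kernel requires a threshold that separates the zero singular values from the others. It is observed in \cite[\S5]{KL} that such thresholds exist but are usually not available in an effective form. For Macaulay matrices at algebraic points, the arithmetic case of Theorem~\ref{thm:solver} provides one.

\begin{corollary}\label{cor:svd}
Let $f_1,\dots,f_m\in\bZ[x_1,\dots,x_n]$, and let $h\ge1$ bound $\deg f_i$, $\log_2\|f_i\|_1$ and $\log_2m$. Let $y$ be an algebraic point with $[\bQ(y):\bQ]=\delta$, and let $\eta$ be the absolute logarithmic Weil height of $(1:y)$. Let $M$ be the Macaulay matrix of order $k$ of the $f_i(y+z)$, and let $\mu\ge\max(16,\,k,\,\dim\coker M)$. Then every nonzero singular value of $M$ is at least
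\[
\exp\bigl(-\delta(1+\eta)\,h\,n^3\,\mu^{O(\log\log\mu)}\bigr).
\]
The order of the exponent of $\mu$ cannot be improved, even for $y=0$.
\end{corollary}
\begin{proof}
Take $D=\bZ[y]$. The coefficients of $f_i(y+z)$ have size at most $2h$, so $M$ has a solver $G$ of size $\sigma=hn^3\mu^{O(\log\log\mu)}$. A nonzero element of $D$ of size at most $\sigma$ has Weil height at most $\sigma(1+\eta)$. By Liouville's inequality, its absolute value lies between $e^{-\delta\sigma(1+\eta)}$ and $e^{\delta\sigma(1+\eta)}$. Hence $\ln\|G\|\le2\delta\sigma(1+\eta)+O(\lambda)$. Let $\varepsilon>0$ be a singular value, with unit left and right singular vectors $u$ and $v$. Then $u$ is in the image of $M$, so $1=u^*MGu=\varepsilon\,v^*Gu\le\varepsilon\|G\|$.

For sharpness, take the ideal of \S\ref{sec:example}, set $t=1/2$, clear denominators, and replace the generator (b) by $y_1\in\mathcal P_N$. The same argument shows that the origin has multiplicity at most $N^2$ and that the ideal contains all forms of degree $N$. The Macaulay matrix of order $N$ is block diagonal by degree, and its block of degree $N$ is surjective. Evaluation at $x_A=\prod_{j\in A}\varphi_j(1/2)$ is a row vector of norm at least $1$. Its product with that block has a single nonzero entry, namely $2^{-T}$. So the block has a nonzero singular value at most $2^{-T}$.
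\end{proof}

The restriction $k\le\mu$ loses nothing, since the truncated dual spaces grow strictly until they stabilize.

\medskip

In fixed dimension, then, numerical primary decomposition costs an almost polynomial amount of work beyond numerical irreducible decomposition, and it has a simple stopping criterion. The results have three limitations. Theorem~\ref{thm:main} counts exact operations; Corollary~\ref{cor:svd} concerns Macaulay matrices and is not an error analysis of the whole algorithm. The exponents grow quickly with $r$, and the algorithm has not been implemented. Finally, the lower bounds apply to listing the components, to dual bases and to thresholds. We do not know whether the test in Theorem~\ref{thm:main}(ii) can be made polynomial in $a$ for every fixed $r$.

\end{document}
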